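\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,esint,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\F{\mathscr F}
\def\Om{\Omega}
\def\om{\omega}
\def\la{\lambda}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\ma{\mathsf a}
\def\mb{\mathsf b}
\def\wk{\rightharpoonup}
\def\ws{\stackrel{*}{\rightharpoonup}}
\def\cqfd{\hfill$\Box$\par\bigskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Homogenization of equi-coercive vectorial energies with non-uniformly bounded coefficients: the limit on the whole energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

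\begin{abstract}
We consider equi-coercive sequences of nonconvex integral functionals on $W^{1,p}(\Om)^M$, $\Om\subset\RR^N$, whose densities obey a Lipschitz condition with weights $a_n$ bounded in $L^r(\Om)$. For $pr>N-1$, Briane, Casado-D\'iaz, Luna-Laynez and Pallares-Mart\'in identified the $\Gamma$-limit at regular maps. We study it at all maps of finite energy. Its absolutely continuous part is always given by one density $F(\cdot,Du)$. The limit is strongly local on its whole domain if $r\geq N-1$, and so always in dimension two. This threshold is sharp: for each $r<N-1$ the limit may fail to be subadditive. Convexity restores locality for all $pr>N-1$. Finally, the $\Gamma$-limit is $\int F(x,Du)\,dx$ on the whole space under an optimal integrability condition on the weak limit of $a_n$. The first and the last results also cover the exponent $r=(N-1)/p>1$.
\end{abstract}

\section{Introduction}
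This paper is about the $\Gamma$-limit of the functionals
\begin{equation}\label{Fn}
\F_n(v,A):=\int_A F_n(x,Dv)\,dx\quad\mbox{for }v\in W^{1,p}(A)^M,\quad p\in(1,\infty),\ M\geq1,
\end{equation}
where $A$ is an open subset of a bounded open set $\Om\subset\RR^N$, $N\geq2$. The functionals are equi-coercive. From above they are only controlled by weights $a_n$ which are bounded in $L^r(\Om)$.

For scalar problems, equi-integrable coefficients lead to a local limit, by a theorem of Carbone and Sbordone \cite{CaSb}. A mere $L^1$ bound allows nonlocal terms in dimension three \cite{FeKh}, and in elasticity unbounded coefficients produce a very large class of limits \cite{CESe}. Briane and Casado-D\'iaz \cite{BrCa} proved a compactness theorem for linear systems under an $L^r$ bound. It was extended to \eqref{Fn} by Briane, Casado-D\'iaz, Luna-Laynez and Pallares-Mart\'in \cite{BCLP}, whose work is our starting point. For $pr>N-1$ they show that the $\Gamma$-limit has a density $F(\cdot,Du)$, provided that
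\begin{equation}\label{reg}
u\in W^{1,\frac{pr}{r-1}}\ \mbox{ if }p\leq N-1,\qquad u\in C^1\ \mbox{ if }p>N-1\mbox{ and }r=1.
\end{equation}
In the second case the density is taken with respect to the weak-$*$ limit of $a_n$. Limits of minimizers are only known to lie in $W^{1,p}$, so this does not identify the problem which they solve.

Later representation theorems on the full energy space assume matching upper and lower bounds, together with Muckenhoupt weights \cite{DOZe} or stationarity \cite{RuRu,APS}. There is also a related theory for the relaxation of one functional with $(p,q)$-growth. For $q<Np/(N-1)$ the relaxed energy is represented by a measure, whose bulk part has been computed \cite{FoMa,BFM,ABF}. With $q=pr/(r-1)$ this range is $r>N$. Relaxed energies which are not subadditive were found by Acerbi and Dal Maso \cite{AcDM}.

We keep the hypotheses of \cite{BCLP} on $F_n$ and remove \eqref{reg}. There are three results.
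\begin{itemize}
\item For an asymptotic minimizer with an arbitrary limit $u$, the absolutely continuous part of the limit energy is $F(\cdot,Du)$, even if $r=(N-1)/p>1$. If $pr>N-1$, the remaining part lies on a null set which depends only on $\{a_n\}$ (Theorem~\ref{thm1}).
\item If $r\geq N-1$, the $\Gamma$-limit is strongly local on its whole domain. For convex densities, and for the hyper-elastic examples of \cite{BCLP}, $pr>N-1$ is enough (Theorem~\ref{thm2}). In general locality fails for each $r<N-1$, whatever $p$ is (Example~2). Thus for $(N-1)/p<r<N-1$ the limit is local at regular maps but can be nonlocal at other maps.
\item The $\Gamma$-limit is $\int F(x,Du)\,dx$ on the whole space if the weak limit $b$ of $a_n$ satisfies the divergence condition \eqref{osg}, for instance if $\exp(b^{1/p})$ is integrable (Theorem~\ref{thm3}). The condition cannot be weakened (Example~1).
\end{itemize}

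The proofs use radial cut-off functions whose gradients are supported on well chosen spheres. This device comes from \cite{BrCa,BCLP}, and our quantitative form of it is close to the one of Bella and Sch\"affner \cite{BeSc}. We combine it with the blow-up method \cite{FoMu}, and define $F$ by Dirichlet problems on small cubes as in \cite{BFMa}. To prove locality we must join two sequences which have the same non-regular limit. Without convexity we cannot interpolate between them, so we pass through a mollification of the limit. This is cheap near spheres on which the limit weight gives mass $O(s^{N-1})$ to balls of radius $s$, which is where the exponent $N-1$ appears. The third result uses averages of the Lipschitz truncations of Acerbi and Fusco \cite{AcFu}. Its hypothesis is related to the conditions of Zhikov and Surnachev \cite{ZhSu} for the density of smooth functions in weighted spaces.

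\subsection*{Notations}
\begin{itemize}
\item $\xi:\eta$ and $|\xi|$ are the Euclidean scalar product and norm of $\RR^{M\times N}$, and $\fint$ is the mean value.
\item The Lebesgue decomposition of a Radon measure is written $\mu=\mu^L dx+\mu^s$. The symbol $\ws$ means convergence against continuous functions with compact support.
\item $B_R=B(x_0,R)$ when the center is understood.
\item $C$ stands for constants independent of $n$.
\end{itemize}
We refer to \cite{Dal} for $\Gamma$-convergence, and to \cite{EvGa} for the differentiation of measures and of Sobolev functions.

\begin{definition}
For $u\in L^p(A)^M$, let $\F'(u,A)$ and $\F''(u,A)$ be the infima of $\liminf_n\F_n(v_n,A)$ and of $\limsup_n\F_n(v_n,A)$ over the sequences $v_n\in W^{1,p}(A)^M$ which tend to $u$ in $L^p(A)^M$. If they agree, their value is the $\Gamma$-limit at $u$, and a sequence whose energies tend to this value is a recovery sequence. The $\Gamma$-limit of the restrictions to a set $V\subset W^{1,p}(A)^M$ is defined in the same way, with $v_n\in V$.
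\end{definition}

\section{Statement of the results and examples}
\subsection{The main results}
Let $F_n:\Om\times\RR^{M\times N}\to[0,\infty)$ be Carath\'eodory functions. We assume that there are constants $\alpha,\gamma>0$, $\beta\geq0$ and functions $h_n\geq0$, $a_n\geq1$ such that, for a.e.\ $x$, all $\xi,\eta$ and all $\theta\in[0,1]$,
\begin{gather}
F_n(x,0)=0,\qquad \F_n(v,\Om)\geq\alpha\int_\Om|Dv|^p\,dx-\beta\quad\forall\,v\in W^{1,p}_0(\Om)^M,\label{H1}\\
|F_n(x,\xi)-F_n(x,\eta)|\leq\big(h_n+F_n(x,\xi)+F_n(x,\eta)+|\xi|^p+|\eta|^p\big)^{\frac{p-1}p}a_n^{\frac1p}\,|\xi-\eta|,\label{H2}\\
F_n(x,\theta\xi)\leq h_n+\gamma F_n(x,\xi),\label{H3}\\
\sup_n\big(\|h_n\|_{L^1(\Om)}+\|a_n\|_{L^r(\Om)}\big)<\infty,\quad 1\leq r<\infty,\quad pr\geq N-1,\quad (p,r)\neq(N-1,1).\label{H4}
\end{gather}
When $pr>N-1$ these are the hypotheses of \cite{BCLP}, since one can always add $1$ to $a_n$. We set
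\[
q:=\frac{pr}{r-1}\in(p,\infty],\qquad \vartheta:=\frac{N-1}{pr}\in(0,1].
\]

\begin{remark}
Young's inequality in \eqref{H2} gives, for every $\ep\in(0,1]$,
\begin{equation}\label{B1}
F_n(x,\xi+\eta)\leq F_n(x,\xi)+\ep\big(h_n+F_n(x,\xi)+|\xi|^p\big)+C_\ep\,a_n|\eta|^p.
\end{equation}
The densities $G_n(x,\xi):=F_n(x,\xi)+|\xi|^p$ also satisfy \eqref{H1}--\eqref{H4}, with a multiple of $a_n$, and
\begin{equation}\label{B2}
G_n(x,\theta\xi+\eta)\leq C\big(h_n+G_n(x,\xi)+a_n|\eta|^p\big),\quad\theta\in[0,1].
\end{equation}
Let $\beta_n(A)\in[0,\beta]$ be the supremum of $\alpha\int_A|D\phi|^pdx-\F_n(\phi,A)$ over $\phi\in W^{1,p}_0(A)^M$. It is superadditive on disjoint open sets. By \eqref{B1} with $\ep$ small, for $\phi\in W^{1,p}_0(A)^M$ and $\eta\in L^p(A)^{M\times N}$,
\begin{equation}\label{B3}
\int_A|D\phi|^p\,dx\leq C\beta_n(A)+C\int_A\big(h_n+F_n(x,D\phi+\eta)+a_n|\eta|^p\big)\,dx.
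\end{equation}
\end{remark}

After extracting a subsequence we have, in $\Om$,
\[
a_n^r\ws\ma,\qquad a_n\ws\mb,\qquad h_n\ws h,\qquad\mbox{and we put }b:=\mb^L.
\]
Note that $dx\leq\mb\leq\ma$. If $r>1$, then $\mb=b\,dx$ and $a_n\wk b$ in $L^r(\Om)$. The set
\[
Z:=\Big\{x\in\Om:\ \limsup_{R\to0}R^{-N}\ma\big(B(x,R)\big)=\infty\Big\}
\]
has Lebesgue measure zero.

A sequence $u_n\in W^{1,p}(\om)^M$ is an {\em asymptotic minimizer} in the open set $\om\subset\Om$, with limit $u$, if $u_n\wk u$ in $W^{1,p}_{\rm loc}(\om)^M$, $\F_n(u_n,\om)$ is bounded, and
\begin{equation}\label{am}
\liminf_{n\to\infty}\big(\F_n(u_n+\psi_n,\om)-\F_n(u_n,\om)\big)\geq0\quad\mbox{whenever }\psi_n\wk0\mbox{ in }W^{1,p}_0(\om)^M.
\end{equation}
This property passes to subsequences. It holds for the sequences considered in \cite[Theorem~2.2]{BCLP}.

Our first result identifies the bulk energy with no regularity assumption on $u$.

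\begin{theorem}\label{thm1}
Assume \eqref{H1}--\eqref{H4}. There exist a subsequence and a Carath\'eodory function $F$, with $F(\cdot,0)=0$ and $0\leq F(\cdot,\xi)\leq C(h^L+b|\xi|^p)$, having the following property. Let $\om\subset\Om$ be open and suppose that, possibly along a further subsequence,
\[
u_n\wk u\ \mbox{ in }W^{1,p}_{\rm loc}(\om)^M,\qquad F_n(\cdot,Du_n)\ws\mu\ \mbox{ in }\om.
\]
\begin{enumerate}
\item[(i)] We have $\mu^L\geq F(\cdot,Du)$ a.e.\ in $\om$.
\item[(ii)] If $u_n$ is an asymptotic minimizer in $\om$, then $\mu^L=F(\cdot,Du)$ a.e.\ in $\om$.
\item[(iii)] If in addition $pr>N-1$, then $\mu^s(\om\setminus Z)=0$.
\end{enumerate}
\end{theorem}

The second result says when the whole limit energy is a measure determined by $u$.

\begin{theorem}\label{thm2}
Assume \eqref{H1}--\eqref{H4} with $pr>N-1$, and one of the following conditions:
\begin{enumerate}
\item[(a)] $N=2$, or $\mb=b\,dx$ with $b\in L^{N-1}_{\rm loc}(\Om)$. This holds whenever $r\geq N-1$.
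\item[(b)] $F_n\big(x,\theta\xi+(1-\theta)\eta\big)\leq C\big(h_n+G_n(x,\xi)+G_n(x,\eta)\big)$ for a.e.\ $x$, all $\xi,\eta$ and all $\theta\in[0,1]$.
\end{enumerate}
Then the subsequence of Theorem~\ref{thm1} can be chosen so that the following holds. Let $\om\subset\Om$ be open, and let $u\in W^{1,p}_{\rm loc}(\om)^M$ satisfy $\F'(u,A)<\infty$ for all open $A\Subset\om$. There is a Radon measure $\sigma_u\geq0$ on $\om$, concentrated on $Z$, such that $\mu_u:=F(\cdot,Du)\,dx+\sigma_u$ satisfies
\begin{equation}\label{loc}
\mu_u(A)\leq\F'(u,A)\leq\F''(u,A)\leq\mu_u(\overline A)\quad\mbox{for all open }A\Subset\om.
\end{equation}
Moreover, $F_n(\cdot,Du_n)\ws\mu_u$ for every asymptotic minimizer in $\om$ with limit $u$.
\end{theorem}

By \eqref{loc}, $\mu_u=\mu_v$ in any open set where $u-v$ is constant, that is, the limit is strongly local. Condition (b) holds for convex densities. It also holds, with $h_n+a_n$ in place of $h_n$, if $C^{-1}a_n|\xi|^p-Ca_n\leq F_n\leq Ca_n(1+|\xi|^p)$. So it covers the three examples of \cite{BCLP}.

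For the third result, let $\om\subset\Om$ be a Lipschitz open set such that
\begin{equation}\label{nc}
\int_\om a_n\psi\,dx\to\int_\om b\,\psi\,dx\quad\forall\,\psi\in C^0(\overline\om).
\end{equation}
This is automatic if $r>1$. Put $W:=W^{1,q}(\om)^M$ if $r>1$, and $W:=C^1(\overline\om)^M$ if $r=1$. Let $V$ be either $u_0+W^{1,p}_0(\om)^M$ with $u_0\in W$, or $W^{1,p}(\om)^M$. In the first case \eqref{B3} gives
\begin{equation}\label{coV}
\int_\om|Dv|^p\,dx\leq C\Big(1+\F_n(v,\om)+\int_\om|v|^p\,dx\Big)\quad\forall\,v\in V.
\end{equation}
In the second case we assume \eqref{coV}. Finally, define the nonincreasing function
\[
\Theta_b(s):=\frac1s\,\sup\Big\{\int_Eb\,dx:\ E\subset\om,\ |E|\leq s\Big\},\quad s>0.
\]

\begin{theorem}\label{thm3}
Assume \eqref{H1}--\eqref{H4}, let $\om$ and $V$ be as above, and take the subsequence of Theorem~\ref{thm1}. The restrictions of $\F_n(\cdot,\om)$ to $V$ $\Gamma$-converge to $\int_\om F(x,Du)\,dx$ at every $u\in V\cap W$. If
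\begin{equation}\label{osg}
\int_0^1\frac{ds}{s\,\Theta_b(s)^{1/p}}=\infty,
\end{equation}
they do so at every $u\in V$. If the hypotheses of Theorem~\ref{thm2} hold together with \eqref{osg}, all the measures $\sigma_u$ vanish in $\om$.
\end{theorem}

\begin{remark}
Condition \eqref{osg} concerns only the weak limit of $a_n$. It holds if $\exp(c\,b^{1/p})\in L^1(\om)$ for some $c>0$, and in particular if $b$ is bounded. This is the case if $a_n(x)=a(nx)$ with $a\in L^r_{\rm loc}$ periodic. It is also the case if $r>1$ and $a_n$ is uniformly bounded outside sets of vanishing measure. Under \eqref{osg}, almost minimizers of the Dirichlet problems with a load $f\in L^{p'}(\om)^M$ converge, up to a subsequence, to a minimizer in $V$ of $\int_\om(F(x,Du)-f\cdot u)\,dx$.
\end{remark}

\begin{remark}
We give no formula for $\sigma_u$ when it does not vanish. For $r=1$ and $u\in C^1$ a formula is provided by \cite{BCLP}. The sharpness examples for \eqref{osg} and for the exponent $N-1$ need $M\geq2$ and $M\geq N-1$ respectively. They include $M=N$, but say nothing about scalar problems.
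\end{remark}

\subsection{Auxiliary lemmas}
Hypotheses \eqref{H1}--\eqref{H4} are in force throughout. Theorem~\ref{thm1} rests on three lemmas.

\begin{lemma}\label{cut}
Let $B=B(x_0,R)$, $0\leq a\in L^r(B)$, $v\in W^{1,p}(B)^M$, and let $U\subset[R/2,R]$ be compact with $|U|>0$. There is a Lipschitz function $\ph:\RR^N\to[0,1]$, equal to $1$ for $|x-x_0|\leq\min U$ and to $0$ for $|x-x_0|\geq\max U$, such that $|\nabla\ph|\leq2|U|^{-1}1_U(|x-x_0|)$ and
\[
\int_Ba|v|^p|\nabla\ph|^pdx\leq C\Big(\frac R{|U|}\Big)^{p+\frac1r}\Big(\fint_Ba^rdx\Big)^{\frac1r}\Big(\int_B\Big(|Dv|^p+\frac{|v|^p}{R^p}\Big)dx\Big)^{\vartheta}\Big(\int_B\frac{|v|^p}{R^p}\,dx\Big)^{1-\vartheta}.
\]
In particular, if $pr>N-1$ and $v_n\wk0$ in $W^{1,p}(B)^M$, the functions $\ph_n$ associated with $a_n$ and $v_n$ satisfy $\int_Ba_n|v_n|^p|\nabla\ph_n|^pdx\to0$.
\end{lemma}

Translate the dyadic grid so that $\ma+h$ charges no face. Let $Q_k(x)$ be the open dyadic cube of side $2^{-k}$ which contains $x$. For a dyadic cube $Q\Subset\Om$, set
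\[
m_n(\xi,Q):=\inf\Big\{\int_QF_n(x,\xi+D\phi)\,dx:\ \phi\in W^{1,p}_0(Q)^M\Big\},
\]
and let $\phi_n^{\xi,Q}$ realize the infimum up to $1/n$.

\begin{lemma}\label{dens}
For a subsequence, $m(\xi,Q):=\lim m_n(\xi,Q)$ and $\beta_\infty(Q):=\lim\beta_n(Q)$ exist for all $\xi$ and $Q$, and
\begin{equation}\label{gradphi}
\limsup_{n\to\infty}\int_Q|D\phi_n^{\xi,Q}|^pdx\leq C\big(\beta_\infty(Q)+h(Q)+|\xi|^p\,\mb(Q)\big).
\end{equation}
For a.e.\ $x$, the sequence $2^{kN}\beta_\infty(Q_k(x))$ is bounded and
\[
F(x,\xi):=\lim_{k\to\infty}2^{kN}m\big(\xi,Q_k(x)\big)
\]
exists for all $\xi$. The same holds for $G_n$, with a limit density $G$. Both are Carath\'eodory functions, $0\leq F\leq G$, $G(\cdot,0)=0$, and for $\theta\in[0,1]$,
\begin{equation}\label{FG}
F(x,\theta\xi)\leq h^L+\gamma F(x,\xi),\qquad G(x,\theta\xi+\eta)\leq C\big(h^L+G(x,\xi)+b|\eta|^p\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{impr}
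Let $u_n$ be an asymptotic minimizer in $\om$, and let $\la\geq0$ be a Radon measure on $\om$. Call $x_0$ improvable if there are $\ep>0$ and arbitrarily small balls $B$ centered at $x_0$, each with a sequence $\psi_n\in W^{1,p}_0(B)^M$ such that
\[
\limsup_{n\to\infty}\big(\F_n(u_n+\psi_n,B)-\F_n(u_n,B)\big)\leq-\ep\la(\overline B),\qquad\limsup_{n\to\infty}\int_B|D\psi_n|^pdx\leq\frac{\la(\overline B)}\ep.
\]
Then the improvable points form a $\la$-null set.
\end{lemma}

Theorem~\ref{thm2} follows from the next two lemmas. The second one is a version of \cite[Lemma~2.5]{BCLP} for two sequences with a common non-regular limit.

\begin{lemma}\label{grad}
Let $pr>N-1$. If $v_n\in W^{1,p}(A)^M$ and $\F_n(v_n,A)+\|v_n\|_{L^p(A)}$ is bounded, then $v_n$ is bounded in $W^{1,p}_{\rm loc}(A)^M$.
\end{lemma}

\begin{lemma}\label{comp}
Under the hypotheses of Theorem~\ref{thm2}, let $u_n$ be an asymptotic minimizer in $\om$ with limit $u$. Let $A\subset\om$ be open and $v_n\wk u$ in $W^{1,p}_{\rm loc}(A)^M$. If $F_n(\cdot,Du_n)\ws\mu$ and $F_n(\cdot,Dv_n)\ws\nu$ in $A$, then $\mu\leq\nu$ in $A$.
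\end{lemma}

In the last two lemmas $\om$ is as in Theorem~\ref{thm3}. We put $Y:=L^q(\om)^{M\times N}$ if $r>1$, and $Y:=C^0(\overline\om)^{M\times N}$ if $r=1$. The field $\zeta$ below need not be a gradient.

\begin{lemma}\label{corr}
For each $\zeta\in Y$ there is a sequence $\phi_n\wk0$ in $W^{1,p}_0(\om)^M$ with
\[
\limsup_{n\to\infty}\int_\om F_n(x,\zeta+D\phi_n)\,dx\leq\int_\om F(x,\zeta)\,dx.
\]
\end{lemma}

\begin{lemma}\label{trunc}
Assume \eqref{osg}, and let $v\in W^{1,p}(\om)^M$. There are Lipschitz maps $v_j:\RR^N\to\RR^M$, measurable functions $\theta_j:\om\to[0,1]$ and decreasing sets $E_j$ with $|E_j|\to0$, such that $\theta_j=1$ and $Dv_j=Dv$ a.e.\ in $\om\setminus E_j$, and
\[
v_j\to v\ \mbox{ in }W^{1,p}(\om)^M,\qquad\int_\om b\,|Dv_j-\theta_jDv|^p\,dx\to0.
\]
If $v\in W^{1,p}_0(\om)^M$, one can take $v_j=0$ outside $\om$.
\end{lemma}

\subsection{Examples}
Three examples show that the hypotheses of the theorems are needed.
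\begin{enumerate}
\item The first has a singular part. It shows that \eqref{osg} and the exponent $q$ are optimal in Theorem~\ref{thm3}.
\item The second has a nonlocal limit, for any $r<N-1$ allowed by \eqref{H4}.
\item The third shows that Theorem~\ref{thm2} does not extend to $pr=N-1$.
\end{enumerate}
Each density is $|\xi|^p$ plus finitely many terms $c(x)H(x,\xi)^p$, where $H\geq0$ is uniformly Lipschitz in $\xi$ and $H(x,\theta\xi)\leq\theta H(x,\xi)$ for $\theta\in[0,1]$. Since $|s^p-t^p|\leq p(s^p+t^p)^{(p-1)/p}|s-t|$, conditions \eqref{H1}--\eqref{H3} hold with $h_n=0$ as soon as $a_n\geq C(1+c)$ for each coefficient $c$.

For $2\leq d\leq N$ write $x=(y,z)\in\RR^d\times\RR^{N-d}$, $\rho:=|y|$ and $\hat y:=y/\rho$. Let $D_R$ be the ball $\{\rho<R\}$ of $\RR^d$, let $\Om:=D_1\times(-1,1)^{N-d}$, and let $\ep:=1/n$. The letter $I$ denotes an open box in $(-1,1)^{N-d}$, with $|I|=1$ if $d=N$. Vectors of $\RR^d$ are completed by zeros when necessary.

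The first two examples have $d\leq M$, and use a radial construction in the style of De Giorgi's counterexample to regularity \cite{DeG}. Let $f:(0,1]\to(0,1]$ be locally Lipschitz, with $0\leq\rho f'\leq df$ and $\int_0^1f\,d\rho/\rho<\infty$. Put
\[
g(\rho):=\big(\rho^{p-d}f(\rho)\big)^{1/p},\qquad u(x):=g(\rho)\,\hat y,\qquad\Lambda:=g(\ep)/\ep,\quad\mbox{so that }\Lambda^p\ep^d=f(\ep)\to0.
\]
As $|u|^p+|Du|^p\leq C\rho^{-d}f$ and $d\geq2$, we have $u\in W^{1,p}(\Om)^M$. Let $u_n:=u$ for $\rho>\ep$, and $u_n:=\Lambda y$ for $\rho\leq\ep$. Then $u_n\to u$ in $W^{1,p}(\Om)^M$. Define $M\times N$ matrices by
\[
Px:=y,\qquad\Pi:=\hat y\otimes\hat y,\qquad\Sigma:=\Pi-\frac{\rho g'}{(d-1)g}\,(P-\Pi).
\]
The field $\Sigma$ is bounded, and $\Sigma:Du=0$ because $Du=g'\Pi+(g/\rho)(P-\Pi)$. For a Sobolev map $v$ set
\[
\bar v(\rho,z):=\frac1{g(\rho)}\fint_{S^{d-1}}v(\rho\hat y,z)\cdot\hat y\,d\hat y.
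\]
Then $\bar u=1$. The divergence theorem on spheres and on balls gives
\begin{equation}\label{cal}
\fint_{S^{d-1}}(\Sigma:Dv)(\rho\hat y,z)\,d\hat y=g\,\partial_\rho\bar v,\qquad\fint_{D_\ep}P:Dv\,dy=d\,\Lambda\,\bar v(\ep,z).
\end{equation}

\subsubsection*{Example 1}
Let $M,N\geq2$ and $d=2$. Let $w=w(\rho)\in L^r(\Om)$ be nonincreasing, with $wf\geq1$ and $\int_0^1(wf)^{-1/(p-1)}d\rho/\rho<\infty$. The convex densities
\[
F_n(x,\xi):=|\xi|^p+\begin{cases}w\,|\Sigma:\xi|^p,&\rho>\ep,\\[1mm] \dfrac{|P:\xi|^p}{2^p\,\pi f(\ep)},&\rho<\ep,\end{cases}
\]
satisfy our hypotheses with $a_n=b=Cw$. For $0<R\leq1$ we have
\begin{equation}\label{ex1}
\F'(u,D_R\times I)=\F''(u,D_R\times I)=\int_{D_R\times I}|Du|^pdx+|I|.
\end{equation}
\begin{proof}
The sequence $u_n$ gives the upper bound. Let $v_n\to u$ in $L^p$, with bounded energy along a subsequence. By \eqref{cal} and Jensen's inequality, $\int_I\int_\ep^Rwf\rho^{p-1}|\partial_\rho\bar v_n|^pd\rho\,dz\leq C$. H\"older's inequality gives
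\[
\|\bar v_n(\ep,\cdot)-\bar v_n(\rho,\cdot)\|_{L^p(I)}\leq C\Big(\int_0^\rho(wf)^{-\frac1{p-1}}\frac{dt}t\Big)^{\frac{p-1}p},\quad\ep<\rho<R.
\]
Average over $\rho\in(\delta/2,\delta)$, where $\bar v_n\to1$ in $L^p$. Letting $n\to\infty$ and then $\delta\to0$, we find $\bar v_n(\ep,\cdot)\to1$ in $L^p(I)$. By \eqref{cal}, the second term of $F_n$ contributes at least $\int_I|\bar v_n(\ep,z)|^pdz\to|I|$ in $\{\rho<\ep\}$. The integral of the first term is lower semicontinuous.
\end{proof}

Thus $u_n$ is an asymptotic minimizer in $\Om$, and Theorem~\ref{thm1} gives $F(\cdot,Du)=|Du|^p$. The $\Gamma$-limit on $V=W^{1,p}(\Om)^M$ is finite at $u$ and exceeds $\int_\Om F(x,Du)\,dx$. We make two choices of $f$ and $w$.

First, let $f=\rho^\tau$ and $w=\rho^{-s}$ with $0<\tau<s<2/r$. Then $u\in W^{1,\tilde q}$ for $\tilde q<2p/(2-\tau)$, and this bound tends to $q$ as $\tau\to2/r$. So $W$ cannot be replaced by any $W^{1,\tilde q}$ with $\tilde q<q$.

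Next, let $\Theta:(0,\infty)\to[1,\infty)$ be any nonincreasing function for which the integral in \eqref{osg} converges. Fix $0<\tau<2/(pr)$ and put
\[
f_0(\rho):=\Theta(|\Om|\rho^2)^{-1/p},\qquad f(\rho):=\tau\int_1^\infty f_0(t\rho)\,t^{-\tau-1}dt,\qquad w:=f^{-p}.
\]
Then $f_0\leq f\leq1$, $f$ is nondecreasing, and $\rho^{-\tau}f$ is nonincreasing. By Fubini's theorem,
\[
\int_0^1f\,\frac{d\rho}\rho\leq\tau\int_1^\infty(C+\log t)\,t^{-\tau-1}dt<\infty.
\]
As $(wf)^{-1/(p-1)}=f$ and $w\leq C\rho^{-p\tau}$, this choice is admissible. Moreover,
\[
\Theta_w(|\Om|\rho^2)=\fint_{D_\rho}w\,dy\leq Cw(\rho)\leq C\,\Theta(|\Om|\rho^2).
\]
Hence a bound $\Theta_b\leq C\Theta$ guarantees the integral representation on all of $V$ if and only if $\Theta$ satisfies \eqref{osg}.

\subsubsection*{Example 2}
Let $N\geq3$, $d=N-1\leq M$ and $r<N-1$. Choose $\tau>0$ and $s$ with $1+\tau<s<d/r$, and take $f=\rho^\tau$. Let $J$ be the $M\times N$ matrix given by $Jx:=(-y_2,y_1,0,\dots,0)$, and let
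\[
K:=\big\{t(P+\varsigma J):\ 0\leq t\leq1,\ \varsigma=\pm1\big\}.
\]
This set is star-shaped about $0$. Therefore the densities
\[
F_n(x,\xi):=|\xi|^p+\begin{cases}\rho^{-s}\big(|\Sigma:\xi|^p+|\xi e_N|^p\big),&\rho>\ep,\\[1mm]
\ep^{-s}\dist(\xi,\Lambda K)^p+\dfrac{\big[(\sgn(z)\,J:\xi)^+\big]^p}{2^p\,|D_1|\,\ep^\tau},&\rho<\ep,\end{cases}
\]
satisfy our hypotheses with $a_n=C\rho^{-s}\in L^r(\Om)$. With $I^\pm:=\{z\in I:\pm z>0\}$, we have
\begin{equation}\label{ex2}
\F'(u,D_R\times I)=\F''(u,D_R\times I)=\int_{D_R\times I}|Du|^pdx+\min\big(|I^+|,|I^-|\big).
\end{equation}
\begin{proof}
Let $\chi$ be smooth, with $\chi=1$ in $[0,1]$ and $\chi=0$ in $[2,\infty)$. The maps $u_n^\pm:=u_n\pm\Lambda\chi(\rho/\ep)Jx$ tend to $u$ in $W^{1,p}$. They do not depend on $z$. They satisfy $\Sigma:Du_n^\pm=0$ for $\rho>\ep$, and $Du_n^\pm=\Lambda(P\pm J)$ for $\rho<\ep$. So their energies tend to $\int|Du|^pdx+|I^\pm|$.

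Conversely, let $v_n\to u$ in $L^p$, with bounded energy along a subsequence. Fix a compact interval $I'\subset I$. The limits below are uniform in $z_0\in I'$. By \eqref{cal} and Jensen's inequality,
\[
\int_I\int_\ep^R\rho^{\tau-s+p-1}|\nabla\bar v_n|^p\,d\rho\,dz\leq C.
\]
Let $A_n(\rho)$ be the mean of $\bar v_n(\rho,\cdot)$ over $(z_0-\rho,z_0+\rho)$. For small $\delta$, H\"older's inequality yields
\[
\int_\ep^\delta|A_n'|\,d\rho\leq\int_\ep^\delta\int_{z_0-\rho}^{z_0+\rho}\frac{|\nabla\bar v_n|}\rho\,dz\,d\rho\leq C\Big(\int_0^\delta\rho^{\frac{s-\tau-1}{p-1}}\frac{d\rho}\rho\Big)^{\frac{p-1}p}=C\delta^{\frac{s-\tau-1}p}.
\]
The mean of $A_n$ over $(\delta/2,\delta)$ tends to $1$. Hence $A_n(\ep)\to1$.

In $\{\rho<\ep\}$ choose measurably a point $t_n(P+\varsigma_nJ)$ of $K$ nearest to $Dv_n/\Lambda$. On the cylinder $T:=D_\ep\times(z_0-\ep,z_0+\ep)$ the energy bound gives
\[
\fint_T\dist(Dv_n/\Lambda,K)^pdx\leq C\ep^{s-\tau-1}\to0.
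\]
Since $P:(P\pm J)=d$, the second identity of \eqref{cal} and $A_n(\ep)\to1$ imply $\fint_Tt_n\,dx\to1$. As $0\leq t_n\leq1$, it follows that
\[
\fint_T|Dv_n/\Lambda-P-\varsigma_nJ|^pdx\to0.
\]
Korn's inequality states that $\min_\Xi\|D\phi-\Xi\|_{L^p(T)}\leq C\|D\phi+D\phi^T\|_{L^p(T)}$ for $\phi:T\to\RR^N$, where $\Xi$ runs over constant matrices. By scaling, $C$ does not depend on $\ep$. Apply it to the first $d$ components of $v_n/\Lambda-Px$, completed by a zero. As $J$ is skew, $\varsigma_n$ is close in mean on $T$ to a constant, which we may take in $\{-1,1\}$.

Two such cylinders whose centers are at distance at most $\ep$ share half of their volume. So for large $n$ this sign $c_n$ does not depend on $z_0$. Therefore
\[
\int_{I'}\fint_{D_\ep}\Big|\frac{J:Dv_n}{2\Lambda}-c_n\Big|^pdy\,dz\to0,
\]
and the last term of $F_n$ contributes at least $|\{z\in I':c_nz>0\}|-o(1)$. We conclude by the lower semicontinuity of $\int|Dv|^pdx$, letting $I'$ increase to $I$.
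\end{proof}

No measure satisfies \eqref{loc} for this $u$. Indeed, let $A:=D_{1/2}\times(-\frac12,\frac12)$. Its closure is covered by $A_1:=D_{1/2+\delta}\times(-\delta,\frac12+\delta)$ and $A_2:=-A_1$. So \eqref{loc} would give $\F'(u,A)\leq\F'(u,A_1)+\F'(u,A_2)$, which contradicts \eqref{ex2} for small $\delta$. Also, $u_n^+$ and $u_n^-$ are asymptotic minimizers in $\Om$ with the same limit and different limit energy measures.

\subsubsection*{Example 3}
Let $M=1$, $d=N-1>p$ and $r=d/p$. Consider a single stiff fiber:
\[
F_n(x,\xi):=|\xi|^p+\ep^{-p}\,1_{\{\rho<\ep\}}|\xi e_N|^p,\qquad a_n:=C\big(1+\ep^{-p}1_{\{\rho<\ep\}}\big).
\]
Conditions (a) and (b) both hold, but the conclusion of Theorem~\ref{thm2} fails.
\begin{proof}
By density of smooth functions, $\F''(v,A)\leq\int_A|Dv|^pdx$ for all $v\in W^{1,p}(\Om)$. So it suffices to find an asymptotic minimizer whose limit energy charges the axis.

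Let $v_n$ minimize $\F_n(\cdot,\Om)$ with the boundary values of $\ep^{1-d/p}\chi(\rho/\ep)$. Its energy is bounded, so along a subsequence $v_n\wk v$ and $F_n(\cdot,Dv_n)\ws\mu$. The function $z\mapsto\ep^{d/p-1}\fint_{D_\ep}v_n\,dy$ is bounded in $W^{1,p}(-1,1)$ and equals $1$ at $z=1$. Hence it exceeds $1/2$ on a fixed interval $I\Subset(-1,1)$. Hardy's inequality in $D_R$ gives
\[
C^{-1}\leq\int_{D_R\times I}\frac{|v_n|^p}{\rho^p}\,dx\leq C\int_{D_R\times I}\Big(|Dv_n|^p+\frac{|v_n|^p}{R^p}\Big)dx.
\]
Let $n\to\infty$ and then $R\to0$. Since $v/\rho\in L^p(\Om)$, we get $\mu(\{0\}\times\overline I)>0$.
\end{proof}

\section{Proof of the results}
\subsection{Proof of the main results}
\noindent{\bf Proof of Theorem~\ref{thm1}.}
Take the subsequence and the density of Lemma~\ref{dens}. We may assume that $|Du_n|^p\ws\varrho$, and we set $\la:=\mu+\varrho+h+\ma\geq dx$.

\step{First step:} Joining $u_n$ to an affine map.

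Almost every $x_0\in\om$ satisfies the conclusions of Lemma~\ref{dens} and, as $R\to0$,
\[
\big|\la-\la^L(x_0)dx\big|(B_R)+\big|\mu-\mu^L(x_0)dx\big|(B_R)=o(R^N),\qquad\int_{B_R}|u-\ell|^pdx=o(R^{N+p}),
\]
where $\xi:=Du(x_0)$ and $\ell(x):=u(x_0)+\xi(x-x_0)$. Fix such a point and $t\in(0,1/12)$. Constants $C_0$ may depend on $x_0$, but not on $t,k,n$.

Put $Q:=Q_k(x_0)$, $s:=2^{-k}$, $\delta:=ts$ and $B:=B(x_0,2\sqrt Ns)$. Let $T$ be the closed region between the cubes concentric with $Q$ of sides $s\pm10\delta$. For $k$ large, depending on $t$, and for all $y\in\overline Q$,
\[
\la(\overline B)\leq C_0s^N,\quad\la(T)\leq C_0ts^N,\quad\la\big(\overline B(y,2\delta)\big)\leq C_0\delta^N,\quad\int_B|u-\ell|^pdx\leq\delta^{N+p}.
\]
Let $K$ be either $\overline Q$ or the concentric closed cube of side $s-6\delta$. Cover $\partial K$ by at most $Ct^{1-N}$ balls $B(y_i,\delta)$ with $y_i\in\partial K$. Apply Lemma~\ref{cut} in $B(y_i,2\delta)$ to $a_n$ and $u_n-\ell$, with $U=[\delta,2\delta]$. We obtain functions $\ph_{n,i}$ with
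\[
\limsup_{n\to\infty}\int a_n|u_n-\ell|^p|\nabla\ph_{n,i}|^pdx\leq C_0\delta^N.
\]
The function $\ph_n:=\max(1_K,\max_i\ph_{n,i})$ is Lipschitz, and vanishes at distance $2\delta$ or more from $K$. Also $|\nabla\ph_n|^p\leq\sum_i|\nabla\ph_{n,i}|^p$. Summing over $i$ and using \eqref{B2}, we get
\begin{equation}\label{layer}
\limsup_{n\to\infty}\int_TG_n(x,Dw_n)\,dx\leq C_0ts^N,
\end{equation}
both for $w_n=\ell+\ph_n(u_n-\ell)$ and for $w_n=u_n+\ph_n(\ell-u_n)$. This step allows $\vartheta=1$.

\step{Second step:} Proof of (i) and (ii).

Take for $K$ the smaller cube. Then $\ph_n(u_n-\ell)$ is admissible for $m_n(\xi,Q)$, so $m(\xi,Q)\leq\mu(\overline Q)+C_0ts^N$. Divide by $s^N$, and let $k\to\infty$ and then $t\to0$. This proves (i).

Now let $u_n$ be an asymptotic minimizer, and suppose that $2c:=\mu^L(x_0)-F(x_0,\xi)>0$. Take $K=\overline Q$ and
\[
\psi_n:=\ph_n(\ell-u_n)+\phi_n^{\xi,Q}\in W^{1,p}_0(B)^M.
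\]
By \eqref{layer}, for $t$ small and then $k$ large,
\[
\limsup_{n\to\infty}\big(\F_n(u_n+\psi_n,B)-\F_n(u_n,B)\big)\leq m(\xi,Q)-\mu(Q)+C_0ts^N\leq-cs^N.
\]
By \eqref{layer} and \eqref{gradphi}, $\limsup_n\int_B|D\psi_n|^pdx\leq C_0s^N$. As $s^N\leq\la(\overline B)\leq C_0s^N$, the point $x_0$ is improvable. Lemma~\ref{impr} gives (ii).

\step{Third step:} Proof of (iii).

At $\mu^s$-a.e.\ $x_0\in\om\setminus Z$ we have, as $R\to0$,
\[
\frac{\mu(\overline B_R)}{\la(\overline B_R)}\to c>0,\qquad R^N+\int_{B_R}|Du|^pdx=o\big(\la(\overline B_R)\big),\qquad\ma(\overline B_R)=O(R^N).
\]
Fix $t\in(1/2,1)$, and a small $R_0$ such that $\la$ charges none of the spheres of radii $t^jR_0$. Since $R^{-N}\la(\overline B_R)\to\infty$, infinitely many radii $R=t^jR_0$ satisfy $\la(B_{tR})\geq t^N\la(B_R)$.

For these radii let $u_R:=\fint_{B_R}u\,dx$. Apply Lemma~\ref{cut} to $a_n$ and $u_n-u_R$, with $U=[tR,R]$. By Poincar\'e's inequality, and because $\vartheta<1$,
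\[
\limsup_{n\to\infty}\int_{B_R}a_n|u_n-u_R|^p|\nabla\ph_n|^pdx\leq C_{t,x_0}\,\la(B_R)^\vartheta\Big(\int_{B_R}|Du|^pdx\Big)^{1-\vartheta}=o\big(\la(B_R)\big).
\]
Put $\psi_n:=\ph_n(u_R-u_n)$. For small $R$ we have $\limsup_n\int|D\psi_n|^pdx\leq C\la(B_R)$. The map $u_n+\psi_n$ is constant in $B_{tR}$, so \eqref{B2} gives
\[
\limsup_{n\to\infty}\big(\F_n(u_n+\psi_n,B_R)-\F_n(u_n,B_R)\big)\leq\big(C(1-t^N)-c+o(1)\big)\la(B_R).
\]
Taking $t$ close to $1$, we see that $x_0$ is improvable. Since $\mu^s\leq\la$, Lemma~\ref{impr} gives (iii).\cqfd

\noindent{\bf Proof of Theorem~\ref{thm2}.}
Let $\mathscr A$ be the countable family of finite unions of balls $B\Subset\Om$ with rational centers and radii. By the compactness of $\Gamma$-convergence in separable metric spaces \cite[Theorem~8.5]{Dal}, we may assume that $\F'(\cdot,A')=\F''(\cdot,A')$ for all $A'\in\mathscr A$.

Let $u_n$ be an asymptotic minimizer in $\om$ with limit $u$, and let $\mu$ be a cluster point of $F_n(\cdot,Du_n)$. For $A'\in\mathscr A$ with $A'\Subset\om$, we have $\F'(u,A')\leq\mu(\overline{A'})$. A recovery sequence in $A'$ converges weakly in $W^{1,p}_{\rm loc}(A')^M$ by Lemma~\ref{grad}. So Lemma~\ref{comp}, applied along a subsequence, gives $\mu(A')\leq\F'(u,A')$. Hence
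\begin{equation}\label{sup}
\mu(A)=\sup\big\{\F'(u,A'):\ A'\in\mathscr A,\ A'\Subset A\big\}\quad\mbox{for all open }A\subset\om.
\end{equation}
Thus $\mu$ depends only on $u$, and the whole sequence $F_n(\cdot,Du_n)$ converges to it. The first inequality of \eqref{loc} follows from \eqref{sup}, and the last one by testing with $u_n$. Theorem~\ref{thm1} gives the form of $\mu$.

Now let $u$ be as in the statement. In each set of $\mathscr A$ compactly contained in $\om$, a recovery sequence for $u$ is an asymptotic minimizer, by Lemma~\ref{grad}. By \eqref{sup} the resulting measures agree on overlaps. They define $\mu_u$.\cqfd

\noindent{\bf Proof of Theorem~\ref{thm3}.}
The $\Gamma$-liminf inequality follows from \eqref{coV} and Theorem~\ref{thm1}(i). Let $\F''_V$ be the upper $\Gamma$-limit on $V$. It is lower semicontinuous in $L^p(\om)^M$. If $V=W^{1,p}(\om)^M$, we put $u_0:=0$.

\step{First step:} Regular maps.

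For $w\in V\cap W$ and $\zeta\in Y$ we claim that
\begin{gather}
\F''_V(w)\leq\int_\om F(x,Dw)\,dx,\label{up}\\
\int_\om G(x,Dw)\,dx\leq C+C\int_\om\big(|w|^p+F(x,\zeta)+b|Dw-\zeta|^p\big)\,dx.\label{Gest}
\end{gather}
Lemma~\ref{corr} applied to $Dw$ gives \eqref{up}, and with it the first assertion of the theorem. For \eqref{Gest}, let $\phi_n$ be given by Lemma~\ref{corr} for $\zeta$, and let $v_n:=w+\phi_n\in V$. By \eqref{B1},
\[
F_n(x,Dv_n)\leq2F_n(x,\zeta+D\phi_n)+h_n+2^p\ep|Dv_n|^p+C_\ep a_n|Dw-\zeta|^p.
\]
Integrate, and absorb the third term by \eqref{coV}. We find that $\limsup_n\int_\om G_n(x,Dv_n)\,dx$ is bounded by the right-hand side of \eqref{Gest}. Theorem~\ref{thm1}(i) for $G_n$ proves the claim.

Since $F\leq G\leq C(h^L+b|\xi|^p)$, the integrals of $F(x,\zeta)$ and $G(x,\zeta)$ are continuous on $L^p(\om;b\,dx)^{M\times N}$, where $Y$ is dense. A Lipschitz map is a uniform limit of smooth maps whose gradients are bounded and converge a.e. If it vanishes outside $\om$, these can be taken with compact support in $\om$. So \eqref{up} and \eqref{Gest} extend to all $\zeta\in L^p(\om;b\,dx)^{M\times N}$ and all $w\in V$ with $w-u_0$ Lipschitz.

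\step{Second step:} General maps.

Assume \eqref{osg}, and let $u\in V$ with $\int_\om F(x,Du)\,dx<\infty$. Apply Lemma~\ref{trunc} to $v=u-u_0$, and put $w_j:=u_0+v_j\in V$. Since $b|Du_0|^p\in L^1(\om)$, we have
\[
Dw_j=\theta_jDu+\eta_j,\qquad\int_\om b|\eta_j|^pdx\to0,\qquad Dw_j=Du\ \mbox{ in }\om\setminus E_j.
\]
Use \eqref{Gest} with $w=w_j$ and $\zeta=\theta_jDu=Dw_j-\eta_j$. By the first inequality of \eqref{FG}, the integrals $\int_{\om\setminus E_j}G(x,Du)\,dx$ are bounded. Hence $G(\cdot,Du)\in L^1(\om)$. The second inequality of \eqref{FG} now gives
\[
\int_\om F(x,Dw_j)\,dx\leq\int_\om F(x,Du)\,dx+C\int_{\om\cap E_j}\big(h^L+G(x,Du)+b|\eta_j|^p\big)\,dx,
\]
and the last integral tends to $0$. By \eqref{up} and lower semicontinuity, $\F''_V(u)\leq\int_\om F(x,Du)\,dx$.

\step{Third step:} The singular part.

Let $u$ be as in Theorem~\ref{thm2}. Lemma~\ref{grad} and Theorem~\ref{thm1}(i) give $G(\cdot,Du)\in L^1_{\rm loc}(\om)$. For a ball $B\Subset\om$, apply the second step to $G_n$ and $V=W^{1,p}(B)^M$, where \eqref{coV} is trivial. We obtain $\mu_u(B)\leq\F'(u,B)\leq\int_BG(x,Du)\,dx$. So $\mu_u$ is absolutely continuous.\cqfd

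\subsection{Proof of the lemmas}
\noindent{\bf Proof of Lemma~\ref{cut}.}
By scaling, let $x_0=0$ and $R=1$. On the spheres $S=\partial B_\rho$, $1/2\leq\rho\leq1$, we have the Gagliardo--Nirenberg inequality
\[
\|v\|_{L^q(S)}\leq C\|v\|_{W^{1,p}(S)}^\vartheta\|v\|_{L^p(S)}^{1-\vartheta},\qquad\frac1q=\frac1p-\frac\vartheta{N-1}.
\]
If $\vartheta=1$, then $p<N-1$ by \eqref{H4}, and this is Sobolev's inequality.

By Chebyshev's inequality there is $U'\subset U$ with $|U'|\geq|U|/2$ such that, for $\rho\in U'$, the integrals of $a^r$, $|v|^p$ and $|Dv|^p$ on $\partial B_\rho$ are at most $6/|U|$ times their integrals on $B$. Set $\ph(x):=|U'\cap(|x|,\infty)|/|U'|$. Then
\[
\int_Ba|v|^p|\nabla\ph|^pdx\leq|U'|^{-p}\int_{U'}\|a\|_{L^r(\partial B_\rho)}\|v\|^p_{L^q(\partial B_\rho)}\,d\rho,
\]
which gives the estimate. The last assertion follows from Rellich's theorem.\cqfd

\noindent{\bf Proof of Lemma~\ref{dens}.}
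Testing with $\phi=0$ and using \eqref{B1}, we get
\begin{equation}\label{mup}
m_n(\xi,Q)\leq\int_Q\big(\ep h_n+C_\ep a_n|\xi|^p\big)\,dx.
\end{equation}
Apply \eqref{B1} along a minimizing sequence for $m_n(\xi,Q)$, and bound its gradients by \eqref{B3} and \eqref{mup}. This gives
\begin{equation}\label{equi}
m_n(\xi+\eta,Q)\leq m_n(\xi,Q)+C\ep\Big(\beta_n(Q)+\int_Q\big(h_n+a_n|\xi|^p\big)dx\Big)+C_\ep|\eta|^p\int_Qa_n\,dx.
\end{equation}
So the functions $m_n(\cdot,Q)$ are locally bounded and equicontinuous. A diagonal extraction yields $m$ and $\beta_\infty$. Estimate \eqref{gradphi} follows from \eqref{B3} and \eqref{mup}.

Under dyadic subdivision, $m(\xi,\cdot)$ is subadditive and $\beta_\infty$ is superadditive. Hence, on each dyadic cube $Q\Subset\Om$, the functions $2^{kN}m(\xi,Q_k(x))$ form a submartingale, which is bounded in $L^1$ by \eqref{mup}. The functions $2^{kN}\beta_\infty(Q_k(x))$ form a nonnegative supermartingale. By Doob's theorem both have finite limits a.e., simultaneously for all rational $\xi$.

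Also $2^{kN}h(Q_k(x))\to h^L(x)$ and $2^{kN}\mb(Q_k(x))\to b(x)$ a.e. At such points \eqref{equi} extends the convergence to all $\xi$, and shows that $F(x,\cdot)$ is continuous. The same argument applies to $G_n$. Finally, \eqref{FG} follows from \eqref{H3} and \eqref{B2} on replacing a test function $\phi$ by $\theta\phi$.\cqfd

\noindent{\bf Proof of Lemma~\ref{impr}.}
Otherwise there are $\ep>0$ and an open set $A\Subset\om$ such that the points of $A$ which are improvable with this $\ep$ have outer $\la$-measure $2c>0$. By the Vitali--Besicovitch covering theorem, for each $j$ we find finitely many of the corresponding balls, of radii less than $1/j$, whose closures are disjoint, lie in $A$, and have total $\la$-measure at least $c$. Let $\psi_{n,j}$ be the sum of their perturbations. Then
\[
\limsup_{n\to\infty}\big(\F_n(u_n+\psi_{n,j},\om)-\F_n(u_n,\om)\big)\leq-\ep c,\qquad\limsup_{n\to\infty}\int_\om|D\psi_{n,j}|^pdx\leq\frac{\la(A)}\ep.
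\]
Poincar\'e's inequality in each ball gives $\|\psi_{n,j}\|_{L^p}\leq Cj^{-1}\|D\psi_{n,j}\|_{L^p}$. If $j(n)\to\infty$ slowly enough, the sequence $\psi_{n,j(n)}$ contradicts \eqref{am}.\cqfd

\noindent{\bf Proof of Lemma~\ref{grad}.}
Fix $B_R\Subset A$, and put $\Phi_n(t):=\int_{B_t}|Dv_n|^pdx$. For $R/2\leq s<t\leq R$, let $\ph$ be given by Lemma~\ref{cut} in $B_t$ for $a_n$, $v_n$ and $U=[s,t]$. Use \eqref{B3} with $\phi=\ph v_n$ and $\eta=-v_n\otimes\nabla\ph$, then \eqref{H3} and Young's inequality. We get
\[
\Phi_n(s)\leq C+C(t-s)^{-p-\frac1r}\big(1+\Phi_n(t)\big)^\vartheta\leq\tfrac12\Phi_n(t)+C(t-s)^{-\kappa},\qquad\kappa:=\frac{p+1/r}{1-\vartheta}.
\]
Iterate along the radii $R(1-\tau^i/2)$, $i\geq0$, where $\tau<1$ satisfies $2\tau^\kappa>1$. As $\Phi_n(R)<\infty$, this gives $\Phi_n(R/2)\leq C$.\cqfd

\noindent{\bf Proof of Lemma~\ref{comp}.}
We may assume that $h_n+a_n+G_n(\cdot,Du_n)+G_n(\cdot,Dv_n)\ws\la$ in $A$. Fix a ball $B_{2R_0}\Subset A$, and take its center as the origin. For $R<R_0$ put $S_\delta:=\{R\leq|x|\leq R+2\delta\}$. We only consider radii with $\la(\partial B_R)=0$, so that $\la(S_\delta)\to0$ as $\delta\to0$.

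We claim that for a.e.\ $R$ and every $\ep>0$ there are $\delta<\ep$ and Sobolev maps $w_n$ such that
\begin{equation}\label{join}
w_n=v_n\mbox{ in }B_R,\qquad w_n=u_n\mbox{ in }\om\setminus B_{R+2\delta},\qquad\limsup_{n\to\infty}\int_{S_\delta}G_n(x,Dw_n)\,dx\leq\ep.
\end{equation}
Admit this, and let $\ep\to0$ slowly as $n\to\infty$. Then $w_n-u_n$ is bounded in $W^{1,p}_0(\om)^M$ and tends to $0$ in measure, hence weakly. By \eqref{am}, $\mu(\overline B_R)\leq\nu(\overline B_R)$. The center is arbitrary, so differentiation of measures gives $\mu\leq\nu$. It remains to prove the claim.

\step{First step:} The claim under condition (b).

Apply Lemma~\ref{cut} in $B_{R+2\delta}$ to $a_n$ and $v_n-u_n\wk0$, with $U=[R,R+2\delta]$. Put $w_n:=u_n+\ph_n(v_n-u_n)$. By \eqref{B2} and (b), the upper limit in \eqref{join} is at most $C\la(S_\delta)$.

\step{Second step:} Choice of the radius under condition (a).

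Let $\pi$ be the image under $x\mapsto|x|$ of the restriction to $B_{2R_0}$ of $\mb$ if $N=2$, and of $b^{N-1}dx$ if $N\geq3$. The sets
\[
U_l:=\big\{\rho\in[0,R_0]:\ \pi\big((\rho-s,\rho+s)\big)\leq ls\ \mbox{ for all }s>0\big\},\quad l\in\mathbb N,
\]
are compact. By the maximal inequality they cover almost all of $[0,R_0]$. Using H\"older's inequality if $N\geq3$, we have
\begin{equation}\label{frost}
\mb\big(B(x,s)\big)\leq C_l\,s^{N-1}\quad\mbox{if }|x|\in U_l\mbox{ and }s<R_0.
\end{equation}
Write $u=u^j+y^j$ in $B_{2R_0}$, with $u^j\in C_c^\infty(\RR^N)^M$ and $\sum_j\int_{B_{2R_0}}|Dy^j|^pdx<\infty$. Put
\[
I_{j,\delta}:=\frac1\delta\int_{\{R-\delta<|x|<R+3\delta\}}|Dy^j|^pdx.
\]
Almost every $R$ belongs to some $U_l$ and is a density point of it. By Lebesgue's differentiation theorem and the summability above, almost every $R$ also satisfies
\begin{equation}\label{Ij}
\lim_{j\to\infty}\lim_{\delta\to0}I_{j,\delta}=\lim_{j\to\infty}4\int_{\partial B_R}|Dy^j|^p\,d\mathcal H^{N-1}=0.
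\end{equation}
Fix such $R$ and $l$.

\step{Third step:} A smooth intermediate map.

Fix $j$ and a small $\delta$. Let $\kappa_s$ be a standard mollifier supported in $B(0,s)$. For $0<s\leq\delta$ put
\[
z_s:=u^j+y^j*\kappa_s,\qquad H_s:=|Dy^j|*\kappa_s,\qquad E:=\{x\in S_\delta:|x|\in U_l\}.
\]
Then $|\partial_sz_s|\leq H_s$, $|Dz_s|\leq|Du^j|+H_s$ and $H_s^p\leq|Dy^j|^p*\kappa_s$.

A ball of radius $s$ which meets $E$ lies in a ball of radius $2s$ centered in $E$. A ball of radius $\delta$ which meets $S_\delta$ lies in a ball of radius $4\delta$ centered on $\partial B_R$. So \eqref{frost} and Fubini's theorem give
\begin{equation}\label{Hs}
\int_EH_s^p\,d\mb\leq C_l\,\frac\delta s\,I_{j,\delta},\qquad\int_{S_\delta}H_\delta^p\,d\mb\leq C_l\,I_{j,\delta}.
\end{equation}
As $p>1$, Minkowski's inequality yields
\[
\int_E|z_s-z_\delta|^pd\mb\leq C_l\,\delta\,I_{j,\delta}\Big(\int_0^\delta t^{-1/p}dt\Big)^p\leq C_l\,\delta^pI_{j,\delta}.
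\]
The set $E$ is compact and the maps $z_s$ are continuous. Hence, if $s_n\to0$ slowly enough,
\begin{equation}\label{zs}
\limsup_{n\to\infty}\,\delta^{-p}\int_Ea_n|z_{s_n}-z_\delta|^pdx\leq C_l\,I_{j,\delta}.
\end{equation}

\step{Fourth step:} The claim under condition (a).

Both $v_n-z_{s_n}$ and $u_n-z_{s_n}$ tend weakly to $0$ in $W^{1,p}(B_{R+2\delta})^M$. Apply Lemma~\ref{cut} to the first with $U=U_l\cap[R,R+\delta]$, and to the second with $U=U_l\cap[R+\delta,R+2\delta]$. Call the resulting functions $\psi_n$ and $\ph_n$. For small $\delta$ both sets have measure at least $\delta/2$, so $|\nabla\psi_n|$ and $|\nabla\ph_n|$ are at most $4\delta^{-1}1_E$. Lemma~\ref{cut} and \eqref{zs} give
\[
\limsup_{n\to\infty}\int_{S_\delta}a_n\big(|v_n-z_\delta|^p|\nabla\psi_n|^p+|u_n-z_\delta|^p|\nabla\ph_n|^p\big)dx\leq C_l\,I_{j,\delta}.
\]
In $S_\delta$ define
\[
w_n:=z_\delta+\psi_n(v_n-z_\delta)+(1-\ph_n)(u_n-z_\delta).
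\]
It joins $v_n$ to $z_\delta$ in the inner half of $S_\delta$, and $z_\delta$ to $u_n$ in the outer half. Apply \eqref{B2} in each half and use \eqref{Hs}. We obtain
\[
\limsup_{n\to\infty}\int_{S_\delta}G_n(x,Dw_n)\,dx\leq C\big(1+\|Du^j\|_\infty^p\big)\la(S_\delta)+C_l\,I_{j,\delta}.
\]
By \eqref{Ij}, this is less than $\ep$ if we take $j$ large and then $\delta$ small.\cqfd

\noindent{\bf Proof of Lemma~\ref{corr}.}
Let $Q\Subset\om$ be dyadic. By \eqref{nc}, $\mb=b\,dx$ in $\om$, so the dyadic means of $\mb$ are equi-integrable in $Q$. Since $\ep$ is arbitrary in \eqref{mup}, the functions $2^{kN}m(\xi,Q_k(\cdot))$ are equi-integrable too. Subadditivity and Vitali's convergence theorem give
\[
m(\xi,Q)\leq\int_QF(x,\xi)\,dx.
\]
Let $\zeta_k$ be equal to the mean $\zeta_Q$ of $\zeta$ on each dyadic cube $Q\Subset\om$ of side $2^{-k}$, and to $0$ elsewhere. Then
\[
\lim_{n\to\infty}\int_\om a_n|\zeta-\zeta_k|^pdx=\int_\om b|\zeta-\zeta_k|^pdx\to0\quad\mbox{as }k\to\infty.
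\]
For $r>1$ this follows from $a_n\wk b$ in $L^r$ and $\zeta_k\to\zeta$ in $L^q$. For $r=1$ it follows from \eqref{nc} and dominated convergence, as $\zeta-\zeta_k$ is bounded and continuous outside a null set.

Put $\phi_{n,k}:=\sum_Q\phi_n^{\zeta_Q,Q}$. By \eqref{gradphi}, $\limsup_n\|D\phi_{n,k}\|_{L^p}\leq C$ uniformly in $k$. By Poincar\'e's inequality, $\|\phi_{n,k}\|_{L^p}\leq C2^{-k}\|D\phi_{n,k}\|_{L^p}$. Finally, \eqref{B1} gives
\[
\limsup_{n\to\infty}\int_\om F_n(x,\zeta+D\phi_{n,k})\,dx\leq\int_\om F(x,\zeta_k)\,dx+C\ep+C_\ep\int_\om b|\zeta-\zeta_k|^pdx.
\]
By the growth bound on $F$, the right-hand side tends to $\int_\om F(x,\zeta)\,dx$ as $k\to\infty$ and then $\ep\to0$. A diagonal sequence $\phi_{n,k(n)}$ has the required properties.\cqfd

\noindent{\bf Proof of Lemma~\ref{trunc}.}
If $v\in W^{1,p}_0(\om)^M$, let $O:=\om$. Otherwise let $O$ be a ball containing $\overline\om$, and extend $v$ to an element of $W^{1,p}_0(O)^M$. Set $v=0$ outside $O$. With $\mathsf M$ the maximal operator, put
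\[
g:=C\,\mathsf M(|Dv|)+\frac{|v|}{\dist(\cdot,\partial O)},\qquad E_k:=\{x\in O:g(x)>2^k\}.
\]
The maximal and Hardy inequalities give $g\in L^p(O)$, and so $\sum_{k\geq1}2^{kp}|E_k|<\infty$.

For $C$ large we have $|Dv|\leq g$ and $|v(x)-v(y)|\leq|x-y|(g(x)+g(y))$ outside a null subset of $O$ (see \cite{AcFu}). Hence $v$ agrees a.e.\ in $O\setminus E_k$ with a $C2^k$-Lipschitz map $T_k:\RR^N\to\RR^M$ which vanishes outside $O$.

For $k\geq1$ let $c_k:=\Theta_b(4^{-kp})^{-1/p}$. By \eqref{osg} and the monotonicity of $\Theta_b$,
\begin{equation}\label{ck}
\sum_kc_k=\infty,\qquad c_k^p\int_{\om\cap E_k}b\,dx\leq|E_k|+4^{-kp}.
\end{equation}
Let $J$ be the set of those $k$ for which $(3/2)^ic_i\leq(3/2)^kc_k$ for all $i\leq k$. For any $k$ we have $c_k\leq(2/3)^{k-i}c_i$, where $i$ is the largest element of $J$ not exceeding $k$. Therefore $\sum_{k\in J}c_k=\infty$. Choose a finite set $J_j\subset J\cap[j,\infty)$ with $S_j:=\sum_{k\in J_j}c_k\geq1$, and define
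\[
v_j:=\frac1{S_j}\sum_{k\in J_j}c_kT_k,\qquad\theta_j:=\frac1{S_j}\sum_{k\in J_j}c_k1_{O\setminus E_k}.
\]
Then $\theta_j=1$ in $O\setminus E_j$ and $|Dv_j-Dv|\leq Cg1_{E_j}$. So $v_j\to v$ in $W^{1,p}_0(O)^M$.

The difference $Dv_j-\theta_jDv$ vanishes a.e.\ outside the sets $E_k$, $k\in J_j$. At almost every other point $x$, let $k$ be the largest index of $J_j$ with $x\in E_k$. Since $k\in J$,
\[
|Dv_j-\theta_jDv|\leq C\sum_{i\leq k}c_i2^i\leq Cc_k2^k\sum_{i\leq k}(3/4)^{k-i}\leq Cc_k2^k.
\]
Together with \eqref{ck}, this gives
\[
\int_\om b\,|Dv_j-\theta_jDv|^pdx\leq C\sum_{k\geq j}\big(2^{kp}|E_k|+2^{-kp}\big)\to0.
\]
\cqfd

\end{document}
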